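# A short proof of Swartz's inequality for broken circuit complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swartz bounded the $h$-vector of the broken circuit complex of a connected matroid in terms of its rank and its beta invariant. We give a one-page proof that uses only submodularity of rank and single-element deletion–contraction. As a supplement, we determine the matroids for which all of the inequalities are equalities.

## 1. Introduction

Let $M$ be a matroid of rank $r$ with Tutte polynomial $T(M;x,y)$, and write

$$t(M)=T(M;x,0)=\sum_i b_ix^i .$$

If $M$ is loopless, then $(b_r,b_{r-1},\dots,b_0)$ is the $h$-vector of its broken circuit complex. The coefficient $b_1=\beta(M)$ is Crapo's beta invariant. For polynomials $p$ and $q$, write $p\preceq q$ if $q-p$ has nonnegative coefficients.

**Theorem 1** (Swartz [7, Theorem 5.4]). *If $M$ is a connected matroid of rank $r\ge2$, then*

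$$t(M)\preceq x(1+x)^{r-2}\bigl(x+\beta(M)\bigr). \tag{1}$$

*Equivalently,*

$$b_i\le\binom{r-2}{i-1}b_1+\binom{r-2}{i-2}\qquad(1\le i\le r).$$

In rank one the only index is $i=1$, where the assertion is just $b_1\le b_1$. So this is the full statement. It is the central inequality of [7], and is used there to bound Whitney numbers and the $h$-vectors of independence complexes. The results of [7] on $k$-CM complexes are independent of it and are not treated here.

**Previous work.** Brylawski [1] proved the case $i=r-1$ and gave extremal examples. The only proof of the full theorem that I know is Swartz's. It has three ingredients:

1. The existence of a series class whose deletion leaves $M$ connected. This is proved by a separate induction, using the decomposition theorem for series connections.
2. The decomposition theorem for parallel connections, together with Brylawski's product formula for $t$ of a parallel connection.
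3. A recursion over a whole series class, followed by estimates of binomial sums in three cases.

Castillo and Samper [3] reproved the special case of independence complexes, and analyzed equality there, using Chari's PS-ear decomposition theorem. As they note, broken circuit complexes need not have such decompositions.

**What is new.** The proof below is also an induction, but it needs none of the three ingredients. The main observation is that any series pair $\{e,f\}$ satisfies

$$t(M)\preceq(1+x)\,t(M/e).$$

The term for the disconnected minor $M\backslash e$ is thus bounded by the term for the connected minor $M/e$. We never have to decompose a disconnected minor or choose a series class with care.

When there are no series or parallel pairs, some element has both its deletion and its contraction connected. This fact is due to Oxley [5]. We prove it directly by the standard technique of uncrossing, so that no structure theorem is quoted.

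Sections 2 and 3 contain the whole proof. Section 4 is a supplement. Swartz remarks that a complete description of the equality cases is unknown, and we give one for equality in (1), that is, at all indices simultaneously. I have not found this description in the literature.

## 2. Conventions

Terminology follows [6]. The ground set of $M$ is $E$ and its rank function is $\rho$. We write $A+e$ for $A\cup\{e\}$. A *parallel pair* is a two-element circuit, and a *series pair* is a two-element cocircuit. Put

$$\lambda(X)=\rho(X)+\rho(E-X)-r .$$

This function is invariant under complementation, and it is submodular because $\rho$ is. The matroid $M$ is *connected* if $\lambda(X)\ge1$ whenever $\emptyset\ne X\ne E$. Connectedness is invariant under duality. A connected matroid with at least two elements has no loops or coloops.

The polynomial $t$ equals $1$ for the empty matroid, and satisfies

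$$t(M)=\begin{cases}0&\text{if $e$ is a loop,}\\ x\,t(M\backslash e)&\text{if $e$ is a coloop,}\\ t(M\backslash e)+t(M/e)&\text{otherwise.}\end{cases}\tag{2}$$

It follows at once that $t(M)$ has nonnegative integer coefficients, has no constant term if $E\neq\emptyset$, and is monic of degree $r$ if $M$ is loopless.

## 3. The proof

**Lemma.** *Let $M$ be connected, with $|E|\ge3$.*

*(a) If $e$ is in a parallel pair, then $M\backslash e$ is connected. If $e$ is in a series pair, then $M/e$ is connected.*

*(b) If $M$ has no parallel or series pair, then $M\backslash e$ and $M/e$ are both connected for some $e$.*

*Proof.* (a) If $e$ is parallel to $f$, a separation of $M\backslash e$ extends to one of $M$ by putting $e$ on the same side as $f$. The second statement is dual.

(b) Call a set $X$ *tight* if $\lambda(X)=1$. If $X$ and $Y$ are tight, then $\lambda(X\cap Y)+\lambda(X\cup Y)\le2$. Since $M$ is connected,

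$$X,Y\text{ tight},\quad X\cap Y\ne\emptyset,\quad X\cup Y\ne E\quad\Longrightarrow\quad X\cap Y\text{ tight}.\tag{3}$$

Choose $X$ minimal among tight sets with at least two elements. Such sets exist, since the complement of a single element is tight. A tight two-element set is a parallel pair if it has rank one, and a series pair if it has rank two. Hence $|X|\ge3$. We show that any $e\in X$ works.

Suppose not. Then $E-e$ has a partition into nonempty sets $A,B$ with

$$\rho(A)+\rho(B)=r\qquad\text{or}\qquad\rho(A+e)+\rho(B+e)=r+1 .$$

In either case $\rho(A)+\rho(B+e)$ and $\rho(A+e)+\rho(B)$ are at most $r+1$, so $A$ and $A+e$ are tight.

We may assume that $A$ meets $X$ and $B\not\subseteq X$: name the parts so that $A$ meets $X$, and swap them if $B\subseteq X$. By (3), both $X\cap(A+e)$ and $X\cap A$ are tight. The first has at least two elements, so it equals $X$. The second is then $X-e$, which contradicts the minimality of $X$. ∎

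The lemma also gives Crapo's result [4] that $\beta(M)\ge1$ when $M$ is connected and $|E|\ge2$. Indeed, $t(U_{1,2})=x$. If $|E|\ge3$, some $M\backslash e$ or $M/e$ is connected, and $\beta(M)=\beta(M\backslash e)+\beta(M/e)\ge1$ by induction.

**Proof of Theorem 1.** We use induction on $|E|$. Write $\beta=\beta(M)$. If $r=2$, then $t(M)=x^2+\beta x$ and (1) is an equality. So let $r\ge3$.

*Case 1: $M$ has a parallel pair $\{e,f\}$.* Then $M/e$ has a loop, so $t(M)=t(M\backslash e)$. Apply the induction hypothesis to $M\backslash e$, which is connected of rank $r$.

*Case 2: $M$ has a series pair $\{e,f\}$.* Deleting either element makes the other a coloop. Hence $t(M\backslash e)=x\,t(M\backslash\{e,f\})$ and $M\backslash\{e,f\}=(M/e)\backslash f$. The matroid $M/e$ is connected of rank $r-1\geq 2$, so $f$ is neither a loop nor a coloop of it. By (2),

$$t(M)=t(M/e)+x\,t\bigl((M/e)\backslash f\bigr)=(1+x)\,t(M/e)-x\,t(M/\{e,f\}).\tag{4}$$

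Since $\beta(M/e)\le\beta$, the induction hypothesis gives

$$t(M)\preceq(1+x)\,t(M/e)\preceq x(1+x)^{r-2}(x+\beta).$$

*Case 3: $M$ has neither kind of pair.* Choose $e$ with $M\backslash e$ and $M/e$ connected, and call their beta invariants $\beta'$ and $\beta''$. Then $\beta=\beta'+\beta''$. Since $\beta''\ge1$, we have $x+\beta''\preceq\beta''(1+x)$. By (2) and the induction hypothesis,

$$\begin{aligned}t(M)&\preceq x(1+x)^{r-2}(x+\beta')+x(1+x)^{r-3}(x+\beta'')\\&\preceq x(1+x)^{r-2}(x+\beta'+\beta'').\end{aligned}$$

This is (1). ∎

## 4. Supplement: the case of equality

Call a connected matroid of rank at least two *extremal* if equality holds in (1). Parallel elements do not affect $t$, so it suffices to consider simple matroids.

A *triangle* is a three-element circuit. To *attach a triangle* to a matroid $N$ at an element $g$, add an element $f$ parallel to $g$, and then an element $e$ in series with $f$. In the result, $\{e,f\}$ is a series pair and $\{e,f,g\}$ is a triangle. This operation preserves simplicity and connectedness, and raises the rank by one. By (4), it multiplies $t$ by $1+x$. It therefore preserves both $\beta$ and extremality.

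**Theorem 2.** *A simple connected matroid of rank at least two is extremal if and only if it is obtained from $U_{2,m}$ (with $m\ge3$), $M(K_4)$, or the Fano matroid $F_7$ by successively attaching zero or more triangles.*

In particular, (1) is sharp for every $r\ge2$ and $\beta\ge1$. The matroids built from $U_{2,\beta+2}$ are Brylawski's examples.

*Proof.* The listed matroids are extremal, because

$$t(U_{2,m})=x(x+m-2),\qquad t(M(K_4))=x(x+1)(x+2),\qquad t(F_7)=x(x+1)(x+3).$$

Conversely, let $M$ be simple and extremal. We use induction on $|E|$, and may assume $r\ge3$.

Suppose $M$ has a series pair $\{e,f\}$. Equality in Case 2 forces $M/e$ to be extremal and $M/\{e,f\}$ to have a loop $g$. Then $f$ is parallel to $g$ in $M/e$. So $M$ arises by attaching a triangle to the simple extremal matroid $(M/e)\backslash f=M\backslash\{e,f\}$, and induction applies.

Now suppose $M$ has no series pair, and take $e$ as in Case 3. Equality forces $M\backslash e$ to be extremal and $\beta(M/e)=1$. By induction, $M\backslash e$ is on the list. There are two possibilities.

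*(i) $M\backslash e$ is $M(K_4)$ or $F_7$.* Then $M/e$ has rank two and beta invariant one, so it has exactly three parallel classes. These partition $M\backslash e$ into three flats of rank at most two.

In both $M(K_4)$ and $F_7$, lines have at most three points, and a three-point line meets every other line. If one part had three points, the three parts would cover only five points. So each part has at most two points. Thus $M\backslash e=M(K_4)$, and $e$ lies on each of its three two-point lines. Hence $M=F_7$.

*(ii) $M\backslash e$ arises from a listed matroid $N$ by attaching a triangle $\{a,b,g\}$ at $g$.* Let $H$ be the ground set of $N$. Since $\{a,b\}$ is not a series pair of $M$, we have $e\notin\operatorname{cl}(H)$. So $N$ is a spanning restriction of the loopless matroid $M/e$.

For $c\in\{a,b\}$, put $K=(M/e)|(H+c)$. By (2) and Theorem 1,

$$t(N)+t(K/c)=t(K)\preceq t(M/e)\preceq x(1+x)^{r-2}.$$

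Hence $\beta(N)=1$. Since $N$ is extremal, $t(N)=x(1+x)^{r-2}$, and so $t(K/c)=0$. Therefore $a$ and $b$ are parallel in $M/e$ to elements $a'$ and $b'$ of $H$.

If $e\in\operatorname{cl}\{a,b,g\}$, let $L$ be any triangle of $N$ containing $g$. Otherwise $\{a,b,g\}$ remains a triangle in $M/e$, and we let $L$ be the triangle $\{a',b',g\}$ of $N$. In both cases $a,b\in\operatorname{cl}(L+e)$. A series pair $S$ of $N$ disjoint from $L$ would therefore satisfy

$$\rho(E-S)\le\rho(H-S)+1=r-1,$$

and would be a series pair of $M$. So no such $S$ exists.

Since $\beta(N)=1$, the matroid $N$ is built from $U_{2,3}$. It is thus the cycle matroid of a graph obtained from $K_3$ by repeatedly joining a new vertex to both ends of an edge. If such a graph has at least four vertices, it has two nonadjacent vertices of degree two. This is clear for four vertices, and persists because each new vertex is adjacent to at most one of the two. The triangle $L$ would miss one of these vertices, and the two edges there would form a series pair disjoint from $L$.

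Hence $H=L$, so $r=3$ and $|E|=6$. The element $e$ is not on the line $\{a,b,g\}$, since otherwise $H-g$ would be a series pair of $M$. So $M$ is the complete quadrilateral with lines

$$\{a,b,g\},\quad\{a',b',g\},\quad\{a,a',e\},\quad\{b,b',e\},$$

which is $M(K_4)$. ∎
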